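# Pure equilibria of first-price auctions and exact covers: a short NP-hardness proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filos-Ratsikas, Giannakopoulos, Hollender and Kokkalis proved that it is strongly NP-hard to decide whether a discrete first-price auction with a correlated prior has a pure Bayes–Nash equilibrium, even with inverse-polynomial error. We give a one-page proof by reduction from exact cover. The auction has one bidder per set, one bidder per element and no auxiliary bidders. Its equilibria are in bijection with the exact covers. The proof uses three bids and three values, and it tolerates constant error.

## 1. Introduction

### The problem

We use the model of [1]. A *discrete first-price auction* has $n$ bidders, one item, and a finite set of bids $B\subseteq[0,1]$ with $0\in B$. The vector of values is drawn from a common prior on $[0,1]^n$. The prior is given as a list of its support points and their probabilities, and all numbers are rational.

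Each bidder sees only her own value and submits a bid. The highest bidder wins, with ties broken uniformly at random. The winner's utility is her value minus her bid, and everyone else gets $0$.

A *pure strategy* $\beta_i$ maps each value $v$ of bidder $i$ to a bid. As in [1], strategies do not overbid: $\beta_i(v)\le v$. Given the other bidders' strategies, let $u_i(b;v)$ be the expected utility of bidding $b$, conditional on $i$ having value $v$. This is the *interim utility*. A strategy profile is an *$\varepsilon$-approximate pure Bayes–Nash equilibrium* ($\varepsilon$-PBNE) if

$$u_i(\beta_i(v);v)\ \ge\ u_i(b;v)-\varepsilon$$

for every bidder $i$, every value $v$ that she has with positive probability, and every $b\in B$. A $0$-PBNE is called *exact*.

### Previous results

Filos-Ratsikas, Giannakopoulos, Hollender and Kokkalis first showed that deciding the existence of a pure equilibrium is NP-complete when bidders have subjective priors [2]. They then removed the subjectivity assumption.

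> **Theorem ([1, Theorem 4.1]).** There is an $\varepsilon$, inverse-polynomial in the input size, such that for all $\varepsilon'<\varepsilon$ it is strongly NP-hard to decide whether a discrete first-price auction with a correlated prior has an $\varepsilon'$-PBNE.

Their proof simulates a Boolean formula gate by gate. Geometrically decreasing probabilities stop each gate from disturbing its inputs. A final gadget destroys all equilibria if a clause is false.

Two later papers prove related results.

- Chen, Chen, Cui, Pires and Stockwell [4] show that computing an approximate *mixed* equilibrium in this model is PPAD-complete, with three bids and constant error. They introduce *hypergraph auctions*, a normal-form game in which a random subset of the bidders takes part. They also show that deciding the existence of a pure equilibrium of that game is NP-complete.
- The authors of [1] show in [3] that deciding the existence of an approximate pure equilibrium is NP-hard even for two i.i.d. bidders. That is a much narrower class of priors, and the present note does not reprove their result.

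I have seen only the statements of these two later NP-hardness results, so the comparison of proofs below is with [1].

### What is new

The contribution is a short, direct proof of the following theorem.

> **Theorem 1.** For every $0\le\varepsilon<1/2240$, it is strongly NP-hard to decide whether a discrete first-price auction with a correlated prior has an $\varepsilon$-PBNE. This holds with bids $\{0,\,0.05,\,0.1\}$ and values $\{0,\,0.11,\,1\}$.
>
> A single reduction serves all these $\varepsilon$: yes-instances have an exact PBNE, and no-instances have no $\varepsilon$-PBNE for any $\varepsilon<1/2240$.

The reduction does not depend on $\varepsilon$, so $\varepsilon$ may vary with the input size. Theorem 1 therefore contains [1, Theorem 4.1], including the exact case.

| | Proof in [1] | This proof |
|---|---|---|
| Source problem | SAT with at most 3 occurrences | exact cover with 3 occurrences |
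| Kinds of bidder | 6 | 2 |
| Support points listed in the construction | 29 | 2 |
| Discount factors | 5 | none |
| Utility tables | 22 | 1 |
| Bids | 4 | 3 |
| Stated error | inverse-polynomial | constant |

Section 3 adds a short extension to eight bidders, which also removes the no-overbidding assumption. It is not needed for Theorem 1.

Several devices come from earlier work. Switching a bidder off by giving her value $0$ is from [1, 2], and support points with a single positive value are used in [1]. Viewing the prior as a weighted hypergraph appears in [4], as does the use of two positive bids above a zero bid that active bidders avoid. Conitzer and Sandholm [5] used set cover to prove hardness of pure equilibria in general Bayesian games.

### The idea

Under a common prior, bidders who meet influence each other. The proof in [1] has to suppress this feedback, whereas ours uses it.

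A set joins the cover by bidding high, which has a fixed cost. An element bids high exactly when one of its sets does. An uncovered element is therefore an easy win, and it tempts a set to bid high even at the price of overlapping other chosen sets. Once the element matches the high bid, however, the set recovers its cost only if it overlaps no other chosen set. So only exact covers are stable.

## 2. Proof of Theorem 1

We use one external result.

> **Restricted exact cover by 3-sets (Gonzalez [6]).** The following problem is NP-complete. We are given a finite set $U$ and a family $\mathcal S$ of three-element subsets of $U$, such that every element lies in exactly three members of $\mathcal S$. Is there an *exact cover*, that is, a subfamily containing every element exactly once?

Put $m=|U|=|\mathcal S|$. We multiply all bids, values and utilities by $100$, so the assumption on the error becomes

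$$\varepsilon<\frac{100}{2240}=\frac{1.25}{28}.$$

### The auction

The bids are $0$, $5$ and $10$. The $n=2m$ bidders are the elements and the sets. The prior has the following $2m$ support points, called *states*, with probabilities proportional to their weights.

- **The contest at $e$**, for each $e\in U$, has weight $1$. The element $e$ has value $11$, and the three sets containing $e$ have value $100$.
- **The solo state of $S$**, for each $S\in\mathcal S$, has weight $25$. The set $S$ has value $100$.

In each state, all other bidders have value $0$.

A bidder with value $0$ must bid $0$, and no deviation benefits her. So a strategy profile amounts to one bid for each bidder, the one she uses at her positive value. From now on, "bid" and "interim utility" refer to that value.

An element with positive value knows the state. A set with positive value knows that the state is her solo state, with probability $25/28$, or one of her three contests, each with probability $1/28$.

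### Best responses

**(A) Sets do not bid $0$.** A bid of $0$ wins only in a tie among all the bidders, so it gives a set interim utility at most $100/2=50$. A bid of $5$ wins her solo state, so it gives at least $\frac{25}{28}\cdot95>84$. Whatever the others do, $5$ beats $0$ by more than $34$.

We may therefore restrict attention to profiles in which every set bids $5$ or $10$. Call a set *chosen* if it bids $10$, and let $k_e\in\{0,1,2,3\}$ be the number of chosen sets containing $e$.

**(B) Elements match the highest bid of their sets.**

- If $k_e=0$, the bids $0,5,10$ give $e$ the utilities $0,\ \frac64,\ 1$.
- If $k_e\ge1$, they give $0,\ 0,\ \frac1{k_e+1}$.

So the best response of $e$ is $5$ if $k_e=0$ and $10$ otherwise. It beats each other bid by at least $\frac14>\varepsilon$.

**(C) Sets compare a gain with a cost of $125$.** Suppose that the elements bid as in (B). Fix a set $S$, hold all other bids fixed, and compare her bidding $10$ with her bidding $5$.

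In her solo state she wins either way, and the higher bid costs $5$ more. Let $g(S)$ be the total extra utility that the higher bid earns in her three contests. Then

$$u_S(10;100)-u_S(5;100)=\frac{g(S)-125}{28}.\tag{1}$$

The table gives the contribution to $g(S)$ of the contest at $e\in S$, in the four cases we need.

| Case | Bid of $e$ | Utility of $S$ from $10$ | Utility of $S$ from $5$ | Contribution |
|---|---|---|---|---|
| $S$ chosen, $k_e=1$ | $10$ | $90/2$ | $0$ | $45$ |
| $S$ chosen, $k_e\ge2$ | $10$ | $90/(k_e+1)$ | $0$ | at most $30$ |
| $S$ not chosen, $k_e=0$ | $5$ | $90$ | $95/4$ | $66.25$ |
| $S$ not chosen, $k_e=1$ | $10$ | $90/3$ | $0$ | $30$ |

### An exact cover gives an exact equilibrium

Let the sets in the cover and all the elements bid $10$, and let the other sets bid $5$. Every $k_e$ equals $1$, so the elements best-respond by (B).

A chosen set has $g(S)=135>125$, and every other set has $g(S)=90<125$. By (1) and (A), the sets also best-respond.

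### An $\varepsilon$-equilibrium gives an exact cover

Take any $\varepsilon$-PBNE. By (A), the sets bid $5$ or $10$. The elements must then bid as in (B), so (C) applies.

*No element is covered more than once.* Suppose that $k_e\ge2$, and take a chosen set $S\ni e$. Then

$$g(S)\le30+45+45=120.$$

By (1), $S$ gains at least $5/28>\varepsilon$ by switching to $5$, a contradiction.

*Every element is covered.* Suppose that $k_e=0$, and take any set $S\ni e$. It is not chosen, and we have just shown that each of its other two elements is covered at most once. Hence

$$g(S)\ge66.25+30+30=126.25.$$

By (1), $S$ gains at least $1.25/28>\varepsilon$ by switching to $10$, a contradiction.

So the chosen sets form an exact cover.

### Size of the instance

The auction is built in polynomial time. Its bids and values are constants, and each probability is $1/(26m)$ or $25/(26m)$. The reduction therefore stays polynomial when all numerators and denominators are written in unary, so the hardness is strong. Dividing bids and values by $100$ gives Theorem 1. ∎

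**Remarks.**

1. The chosen sets determine the whole equilibrium. So for every $\varepsilon$ in the stated range, the $\varepsilon$-PBNE are in bijection with the exact covers.
2. Every strategy in this auction is nondecreasing in the value. So Theorem 1 also holds for monotone equilibria.
3. For rational $\varepsilon$, a profile can be checked in polynomial time by summing over the listed support. So the problem is NP-complete.

## 3. Eight bidders, with or without overbidding

Every comparison between two bids in Section 2 holds with a constant margin. We can therefore perturb the values slightly and let one bidder play many roles.

> **Theorem 2.** For every $0\le\varepsilon\le1/2500$, deciding the existence of an $\varepsilon$-PBNE is strongly NP-hard for auctions with eight bidders and bids $\{0,\,0.05,\,0.1\}$. This holds whether or not strategies may overbid.

*Proof.* Scale by $100$ again, so that $\varepsilon\le0.04$. Call the bidders of Section 2 *roles*, and number them $1,\dots,2m$.

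Each set intersects at most six other sets. Colour the sets greedily with seven colours so that intersecting sets get different colours, and give all elements an eighth colour. In every state, the roles with positive value then have distinct colours.

The new auction has one bidder per colour and keeps the old states and weights. If role $j$ had value $v>0$ in a state, the bidder of its colour now has value $v-j/(500m)$ in that state. All other values are $0$. We also add an *empty state* of weight $26m$, in which all values are $0$. All numerators and denominators are $O(m)$.

*Value zero.* Bidding $0$ at value $0$ is always optimal. Suppose that overbidding is allowed and that someone bids a positive amount at value $0$. Take a bidder whose bid at value $0$ is highest.

Conditional on her value being $0$, the empty state has probability at least $1/2$. She wins it with probability at least $1/8$ and then pays at least $5$. No state gives her positive utility at this value. She therefore gains at least $5/16>\varepsilon$ by bidding $0$. So in every $\varepsilon$-PBNE, all bidders bid $0$ at value $0$.

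*Positive values.* Each positive value exceeds $10$ and identifies its role. So a profile again amounts to one bid per role, and each role has the same conditional distribution over states as before. Only two things have changed.

First, a tie at bid $0$ now involves eight bidders. This affects only (A), which used only that such a tie is won with probability at most $1/2$.

Second, each positive value has been lowered by at most $0.004$. This lowers each interim utility by an amount in $[0,0.004]$, so it changes the difference between the utilities of two bids by at most $0.004$.

Every comparison in Section 2, in both directions of the reduction, had a margin of at least $1.25/28>0.044$. Each therefore still holds with a margin greater than $0.04\ge\varepsilon$. Hence an exact cover gives an exact PBNE, and every $\varepsilon$-PBNE gives an exact cover. ∎
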